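\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\charge}{\operatorname{charge}}
\newcommand{\e}{\mathbf e}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}

\title{Dual Pre-canonical Bases Are Catalan Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05, 05E10; Secondary 17B67, 20C08}
\keywords{Catalan functions, pre-canonical bases, root ideals, katabolizable tableaux, Demazure modules}

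\begin{document}

\begin{abstract}
Arias, Plaza, and Sagurie conjectured that the dual of every pre-canonical basis in type $A$ consists of explicit Catalan functions.
We prove this conjecture.
The proof straightens the two bases from opposite ends and compares the resulting bounds on powers of $q$.
The same bounds show that every $\mathfrak{sl}_\ell$-stable affine Demazure character, at any level, is the transpose of a Catalan function.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Libedinsky, Patimo, and Plaza introduced the pre-canonical bases of a spherical Hecke algebra~\cite{LPP}.
In type $A$, these bases lead from the Hall-Littlewood polynomials to the Schur polynomials, and the second basis governs Lascoux's atomic decomposition.

Fix $n\geq2$.
We work with symmetric polynomials in $n$ variables and pad partitions with zeros to $n$ parts.
We identify a pair $(i,j)$ with the root $\e_i-\e_j$ and put
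\[
 \Delta^+=\{(i,j):1\leq i<j\leq n\},\qquad \Delta^{\geq k}=\{(i,j)\in\Delta^+:j-i\geq k\}.
\]
For $\gamma\in\Z^n$, let $s_\gamma$ be the Jacobi-Trudi determinant, and let $R_{ij}$ add $\e_i-\e_j$ to the index $\gamma$.
The \emph{Catalan function}~\cite{BMPS} of $\Psi\subseteq\Delta^+$ and $\gamma$ is
\[
 H(\Psi;\gamma)=\prod_{(i,j)\in\Psi}(1-qR_{ij})^{-1}s_\gamma=\sum_\lambda K^\Psi_{\lambda,\gamma}(q)s_\lambda .
\]
For $2\leq k\leq n$, the $k$th \emph{pre-canonical basis} consists of the polynomials
\begin{equation}\label{eq:N}
 N^{(k)}_\lambda=\prod_{(i,j)\in\Delta^{\geq k}}(1-qR_{ij}^{-1})\,s_\lambda ,
\end{equation}
where $\lambda$ is a partition.
Its dual basis for the Hall scalar product is denoted by $D^{(k)}_\mu$.
Thus the same polynomials $a^{(k)}_{\lambda,\mu}(q)$ occur in
\[
 s_\lambda=\sum_\mu a^{(k)}_{\lambda,\mu}(q)N^{(k)}_\mu,\qquad
 D^{(k)}_\mu=\sum_\lambda a^{(k)}_{\lambda,\mu}(q)s_\lambda .
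\]

Plaza and Sagurie proved that each pre-canonical basis expands positively in the preceding one~\cite{PS}, so $a^{(k)}_{\lambda,\mu}(q)$ has nonnegative coefficients.
Arias, Plaza, and Sagurie then introduced the root ideals
\[
 \Psi_k(\mu)=\Delta^{\geq k}\cup\{(i,i+k-1):2\leq i\leq n-k+1,\ \mu_{i-1}=\mu_i\}
\]
and conjectured that $D^{(k)}_\mu$ is the Catalan function of $\Psi_k(\mu)$ and $\mu$~\cite[Conjecture~A]{APS}.
They proved the case $k=2$~\cite[Theorem~B]{APS}, and the case $k=n$ is immediate.
For $2<k<n$, they checked the conjecture by computer in bounded degrees for $n\leq10$.
We prove all remaining cases.

\begin{thm}\label{thm:main}
For every $2\leq k\leq n$ and every partition $\mu$, we have $D^{(k)}_\mu=H(\Psi_k(\mu);\mu)$.
\end{thm}

By the tableau formula of Blasiak, Morse, and Pun~\cite{BMP}, it follows that $a^{(k)}_{\lambda,\mu}(q)$ counts katabolizable tableaux by charge.

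Our argument resembles Choi's proof of rectangular symmetry for katabolizable tableaux~\cite{Choi}.
Choi controls a tableau by deleting its last letter or its first letter, and antidiagonal reflection exchanges these two deletions.
We work with the pairing $\langle N^{(k)}_\lambda,H(\Psi_k(\mu);\mu)\rangle$.
The first factor is straightened from its last index and the second from its first index, with mirror-image invariants.
One recursion bounds the powers of $q$ in the pairing from above, and the other bounds them from below.
As in the uniqueness proof for Kazhdan-Lusztig bases, the two bounds leave no room for an off-diagonal term.
Choi reaches repeated parts by a piecewise-linear argument.
Here the ideal itself changes when two parts become equal, so we use instead a version of the mirror lemma of Blasiak, Morse, Pun, and Summers~\cite{BMPS}.

The method also computes affine Demazure characters.
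Let $M(r,\lambda)$ be the $\mathfrak{sl}_\ell$-stable Demazure module of level $r$ and classical highest weight $\lambda$, as defined in Section~\ref{sec:demazure}.
A prime denotes the conjugate partition.

\begin{thm}\label{thm:demazure}
Let $r\geq1$ and $\ell\geq2$.
For every partition $\lambda\subseteq(n^\ell)$, the graded character of $M(r,\lambda)$ is
\[
 \ch M(r,\lambda)=\sum_{\nu\subseteq(n^\ell)}K^{\Delta^{\geq r}}_{\nu',\lambda'}(q)\,s_\nu(y_1,\ldots,y_\ell).
\]
\end{thm}

The case $r=1$ is due to Sanderson~\cite{San} and Chari and Loktev~\cite{CL}.
Shimozono related Demazure characters to Catalan functions of sequences of rectangles~\cite{Shi}, and Biswal, Chari, Shereen, and Wand gave an explicit formula at level two~\cite{BCSW}.
Blasiak, Morse, and Pun identify Catalan functions with characters of generalized Demazure crystals~\cite{BMP}.
Their identification does not conjugate partitions and is different from Theorem~\ref{thm:demazure}.

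\subsection{Organization}
Section~\ref{sec:degree} proves the upper bounds.
Section~\ref{sec:order} proves the lower bounds and Theorem~\ref{thm:main}.
Section~\ref{sec:tableaux} gives the consequences for tableaux, and Section~\ref{sec:demazure} proves Theorem~\ref{thm:demazure}.

\section{Degree bounds in the Schur basis}\label{sec:degree}

\subsection{Notation and straightening}

From now on, $r\geq1$ and $k=r+1$.
We abbreviate $N_\lambda=N^{(k)}_\lambda$ and $H_\mu=H(\Psi_k(\mu);\mu)$.
Partitions that appear in the same formula have the same size.
For $f\in\Z[q]$, we write $\deg f$ and $\ord f$ for its largest and smallest exponents, with $\deg0=-\infty$ and $\ord0=\infty$.
We put $\e_J=\sum_{j\in J}\e_j$ and
\[
 \hgt(\gamma)=-\sum_{i=1}^n i\gamma_i,\qquad\text{so that}\quad \hgt(\e_i-\e_j)=j-i .
\]
If $\gamma$ is weakly decreasing, then $\hgt(w\gamma)\leq\hgt(\gamma)$ for all $w\in\mathfrak S_n$.
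The inequality is strict if $\gamma$ is strictly decreasing and $w\neq1$.

Let $\rho=(n-1,\ldots,0)$.
We have $s_\gamma=\sgn(w)s_\lambda$ if $\gamma+\rho=w(\lambda+\rho)$ for a partition $\lambda$, and $s_\gamma=0$ if there is no such $\lambda$.
Let $\cS$ be the linear map $z^\gamma\mapsto s_\gamma$, applied coefficientwise to power series in $q$ whose coefficients are Laurent polynomials in $z_1,\ldots,z_n$.
If such a series $F$ is symmetric in $z_i,z_{i+1}$, then
\begin{equation}\label{eq:swap}
 \cS(z^\gamma F)=-\cS(z^{\widetilde\gamma}F),\qquad
 \widetilde\gamma=(\gamma_1,\ldots,\gamma_{i+1}-1,\gamma_i+1,\ldots,\gamma_n).
\end{equation}
This exchange adds $\gamma_{i+1}-\gamma_i-1$ to the height.
Both sides vanish if $\gamma_{i+1}=\gamma_i+1$.

\subsection{Straightening from the last index}

\begin{prop}\label{prop:degN}
For partitions $\lambda,\nu$, we have
$r\deg\bigl(\langle N_\lambda,s_\nu\rangle-\delta_{\lambda\nu}\bigr)<\hgt(\lambda-\nu)$.
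\end{prop}
\begin{proof}
Put $F_i=\prod_{j>i+r}(1-qz_j/z_i)$ for $i\geq1$, and $F_i=1$ for $i\leq0$.
Then $N_\lambda=\cS(z^\lambda F_1\cdots F_{n-r})$.
For $p=n,n-1,\ldots,0$, we write $N_\lambda$ as a sum of terms
\[
 \pm q^a\cS(z^\gamma F_1\cdots F_{p-r}).
\]
Each term carries integers $m_i\geq0$, which record the power of $q$ chosen from $F_i$ and are zero for $i\leq p-r$.
We maintain the conditions
\begin{gather}
 \gamma_i=\lambda_i-m_i\quad(i\leq p),\qquad \lambda_{p+1}\geq\gamma_{p+1}\geq\cdots\geq\gamma_n,\label{eq:invN}\\
 \hgt(\gamma)+ra+\sum_{i\leq p}\binom{m_i+1}{2}\leq\hgt(\lambda).\label{eq:budget}
\end{gather}
For $p=n$, there is one term, with $\gamma=\lambda$ and all $m_i=0$.
We pass from $p$ to $p-1$ in two steps, using that $F_1\cdots F_{p-r-1}$ is symmetric in $z_p,\ldots,z_n$.

First, if $p>r$, we expand $F_{p-r}$.
A subset $J\subseteq\{p+1,\ldots,n\}$ of size $m=m_{p-r}$ contributes $(-q)^m$ and replaces $\gamma$ by $\gamma-m\e_{p-r}+\e_J$.
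The height drops by
\[
 \sum_{j\in J}(j-p+r)\geq rm+\binom{m+1}{2},
\]
so \eqref{eq:budget} is preserved.
By \eqref{eq:swap}, the new term vanishes unless $\gamma_{p+1},\ldots,\gamma_n$ remain weakly decreasing.
These entries are now at most $\lambda_p+1$.

Second, we move the entry $g=\lambda_p-m_p$ to the right by \eqref{eq:swap}, as long as it is smaller than its right neighbor.
Either the term vanishes, or after $b\geq0$ exchanges the entries from position $p$ on are weakly decreasing and equal to
\[
 (\gamma_{p+1}-1,\ldots,\gamma_{p+b}-1,\ g+b,\ \gamma_{p+b+1},\ldots,\gamma_n).
\]
The first of them is at most $\lambda_p$, which gives \eqref{eq:invN} for $p-1$.
The $t$th exchange raises the height by $\gamma_{p+t}-g-t$, a positive integer that is at most $m_p+1-t$.
The total increase is therefore at most $\binom{m_p+1}{2}$, which gives \eqref{eq:budget} for $p-1$.

At $p=0$, the terms are $\pm q^as_\gamma$ with $\gamma$ weakly decreasing and $ra\leq\hgt(\lambda-\gamma)$.
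The term with all $m_i=0$ is $s_\lambda$.
For any other term, take the least $p$ with $m_p>0$.
The first step at $p$ changes nothing, so $\gamma_{p+1}\leq\lambda_p$ in the second step.
That step then raises the height by at most $\binom{m_p}{2}<\binom{m_p+1}{2}$.
Hence \eqref{eq:budget} is strict from that point on.
\end{proof}

\begin{prop}\label{prop:degH}
For partitions $\mu,\nu$, we have
\[
 r\deg K^{\Delta^{\geq r}}_{\nu,\mu}\leq\hgt(\nu-\mu),\qquad
 r\deg\bigl(\langle s_\nu,H_\mu\rangle-\delta_{\nu\mu}\bigr)<\hgt(\nu-\mu).
\]
\end{prop}
\begin{proof}
Let $\Psi\subseteq\Delta^{\geq r}$.
A term $\pm q^a$ of $K^\Psi_{\nu,\mu}$ comes from an expression of $w(\nu+\rho)-\mu-\rho$ as a sum of $a$ roots of $\Psi$.
Thus $ra\leq\hgt(\nu-\mu)$, and equality forces $w=1$ and all $a$ roots to have height $r$.

Suppose that equality holds for $\Psi=\Psi_k(\mu)$ and $a>0$.
Among the roots $(i,i+r)$ that are used, take the one with least $i$.
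Then $i\geq2$ and $\nu_{i-1}=\mu_{i-1}=\mu_i<\nu_i$, which is impossible for a partition.
So equality occurs only for the term $a=0$, $w=1$, $\nu=\mu$.
\end{proof}

\section{Order bounds in the Hall-Littlewood basis}\label{sec:order}

For a partition $\nu$, the function $Q'_\nu=H(\Delta^+;\nu)$ is the modified Hall-Littlewood polynomial.
Note that $H(\Psi;\gamma)=0$ whenever $\gamma_n<0$, because raising operators never increase the last coordinate.

\begin{prop}\label{prop:ordN}
For partitions $\lambda,\nu$, we have $r\ord\langle N_\lambda,Q'_\nu\rangle\geq\hgt(\lambda-\nu)$.
\end{prop}
\begin{proof}
Every index $\gamma$ in the expansion of \eqref{eq:N} satisfies $\gamma+\rho\in\Z_{\geq0}^n$.
For such $\gamma$ and any $\eta\in\Z^n$, the product $\langle s_\gamma,s_\eta\rangle$ is the sum of $\sgn(w)$ over all $w$ with $\gamma+\rho=w(\eta+\rho)$.
Hence $\langle N_\lambda,Q'_\nu\rangle$ is the signed sum, over $w\in\mathfrak S_n$, of the coefficient of $z^{\lambda+\rho-w(\nu+\rho)}$ in
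\[
 \frac{\prod_{\beta\in\Delta^{\geq k}}(1-qz^\beta)}{\prod_{\beta\in w\Delta^+}(1-qz^\beta)} .
\]
Cancel the common factors.
The roots left in the denominator have height at most $r$.
Those left in the numerator belong to $\Delta^+\setminus w\Delta^+$, and the sum of this set is $\rho-w\rho$.
So each monomial $q^az^\xi$ of the quotient satisfies $\hgt(\xi)\leq ra+\hgt(\rho-w\rho)$.
Taking $\xi=\lambda+\rho-w(\nu+\rho)$ gives $ra\geq\hgt(\lambda-w\nu)\geq\hgt(\lambda-\nu)$.
\end{proof}

It remains to expand $H_\mu$ in the basis $Q'_\nu$.
In Sections~\ref{subsec:head} to~\ref{subsec:first}, we assume that $r\geq2$.

\subsection{Straightening inside full rows}\label{subsec:head}

\emph{Row $i$} of a subset $\Psi\subseteq\Delta^+$ is the set $\{j:(i,j)\in\Psi\}$.
We say that $\Psi$ is \emph{stable at $i$} if the transposition of $i$ and $i+1$ preserves $\Psi$.
This means that rows $i$ and $i+1$ are equal, and that each earlier row contains both or neither of $i,i+1$.
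In that case, \eqref{eq:swap} gives
\begin{equation}\label{eq:stable}
 H(\Psi;\gamma)=-H(\Psi;\widetilde\gamma),\qquad\text{and}\qquad
 H(\Psi;\gamma)=0\ \text{ if }\gamma_{i+1}=\gamma_i+1 .
\end{equation}
For any $\Psi$ and $\beta\in\Psi$, the definition gives
\begin{equation}\label{eq:remove}
 H(\Psi;\gamma)=H(\Psi\setminus\{\beta\};\gamma)+qH(\Psi;\gamma+\beta).
\end{equation}
The \emph{excess} of a formal term $q^aH(\Psi;\gamma)$ is the integer $\hgt(\gamma)-ra$.

\begin{lem}\label{lem:head}
Suppose that $\Psi$ contains every root in rows $1,\ldots,i$.
Let $\gamma\in\Z^n$ satisfy $\gamma_1\geq\cdots\geq\gamma_{i-1}\geq c$ and $\gamma_i=c+m$, where $0\leq m\leq r$.
Then $H(\Psi;\gamma)$ is a $\Z$-linear combination of terms $q^aH(\Psi;\eta)$ of excess at most $\hgt(\gamma)+\binom m2$, with
\[
 \eta_1\geq\cdots\geq\eta_i\geq c,\qquad \eta_j=\gamma_j\quad(j>i).
\]
\end{lem}
\begin{proof}
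We use induction on $m$, and for fixed $m$ on $i$.
There is nothing to prove if $i=1$ or $\gamma_{i-1}\geq\gamma_i$.
If $c<\gamma_{i-1}<\gamma_i$, we replace $c$ by $\gamma_{i-1}$, which decreases $m$.
So we may assume that $\gamma_{i-1}=c$ and $m\geq1$.

Write $[u,v]$ for the Catalan function obtained by placing $c+u,c+v$ in positions $i-1,i$ of $\gamma$.
The set $\Psi\setminus\{(i-1,i)\}$ is stable at $i-1$.
Thus \eqref{eq:stable} and \eqref{eq:remove} give the Hall-Littlewood straightening relations
\[
 [0,1]=q[1,0],\qquad [0,m]=q[m,0]-[m-1,1]+q[1,m-1]\quad(m\geq2).
\]

Passing to $q[m,0]$ changes the excess by $m-r\leq0$.
We then apply the lemma with parameters $(i-1,m)$.
This also settles the case $m=1$.

Passing to $[m-1,1]$ raises the excess by $m-1$.
We apply the lemma with parameters $(i-1,m-1)$ and then $(i,1)$.
The total increase is at most $m-1+\binom{m-1}2=\binom m2$.

Passing to $q[1,m-1]$ changes the excess by $1-r\leq0$.
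We apply the lemma with parameters $(i-1,1)$ and then $(i,m-1)$.
\end{proof}

\subsection{Lowering entries of the remaining weight}

For $0\leq p<n$ and $S\subseteq\{p+1,\ldots,n\}$, let $\Psi(p,S)\subseteq\Delta^+$ be the set whose row $i$ is
\[
 \{i+1,\ldots,n\}\ \text{ if }i\leq p,\qquad
 \{i+r+1,\ldots,n\}\ \text{ if }i\in S,\qquad
 \{i+r,\ldots,n\}\ \text{ otherwise}.
\]
For $\nu\in\Z^n$ with $\nu_{p+1}\geq\cdots\geq\nu_n$, we set
\[
 S_p(\nu)=\{p+1\}\cup\{i:p+1<i\leq n,\ \nu_{i-1}>\nu_i\},\qquad
 H^{[p]}(\nu)=H\bigl(\Psi(p,S_p(\nu));\nu\bigr).
\]
Then $H^{[0]}(\mu)=H_\mu$ and $H^{[n-1]}(\nu)=H(\Delta^+;\nu)$.

The following is the form of the mirror lemma of~\cite{BMPS} that we need.

\begin{lem}\label{lem:mirror}
Assume that $p<v<p+r$, or that $v=p+r$ and $p+1\in S$.
Put $v_b=v+br$.
Suppose that $u=v_t<n$ and $v_0,\ldots,v_{t-1}\notin S$.
Let $\Psi\subseteq\Delta^+$ and $\eta\in\Z^n$ satisfy the following conditions:
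\begin{enumerate}
\item rows $1,\ldots,u-1$ of $\Psi$ are those of $\Psi(p,S)$, and rows $u$ and $u+1$ of $\Psi$ are equal;
\item $\eta_{u+1}=\eta_u+1$, and $\eta_{v_b}=\eta_{v_b+1}$ for each $b<t$ with $v_b+1\notin S$.
\end{enumerate}
Then $H(\Psi;\eta)=0$.
\end{lem}
\begin{proof}
We use induction on $t$.
Rows $1,\ldots,p$ contain both $u$ and $u+1$.
If $t=0$, the assumption on $v$ shows that no row $i$ with $p<i<u$ contains $u$ or $u+1$.
So $\Psi$ is stable at $u$, and \eqref{eq:stable} applies.

Let $t>0$.
A row $i$ with $p<i<u$ contains exactly one of $u,u+1$ only if it begins at $u+1$.
Since $u-r\notin S$, this requires $i=v_{t-1}+1$ and $i\notin S$.
If $v_{t-1}+1\in S$, then $\Psi$ is again stable at $u$.

Otherwise put $\beta=(v_{t-1}+1,u)$, which is a positive root because $r\geq2$.
The set $\Psi^+=\Psi\cup\{\beta\}$ is stable at $u$, so \eqref{eq:stable} and \eqref{eq:remove} give
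\[
 H(\Psi;\eta)=-qH(\Psi^+;\eta+\beta).
\]
Rows $v_{t-1}$ and $v_{t-1}+1$ of $\Psi^+$ are both $\{u,\ldots,n\}$.
Hence $\Psi^+$ and $\eta+\beta$ satisfy (1) and (2) for $t-1$, and the right side vanishes.
\end{proof}

\begin{lem}\label{lem:lower}
Let $\nu\in\Z^n$ satisfy $\nu_{p+1}\geq\cdots\geq\nu_n$, and let $J\subseteq\{p+1,\ldots,\min(p+r,n)\}$.
Then $H\bigl(\Psi(p,S_p(\nu));\nu-\e_J\bigr)$ is a sum of terms $q^aH^{[p]}(\eta)$ of excess $\hgt(\nu-\e_J)$, with
\[
 \eta_i=\nu_i\quad(i\leq p),\qquad \nu_{p+1}\geq\eta_{p+1}\geq\cdots\geq\eta_n .
\]
\end{lem}
\begin{proof}
We use induction on $|J|$, the case $J=\emptyset$ being clear.
Put $S=S_p(\nu)$, $v=\max J$, $v_t=v+tr$, and $\gamma=\nu-\e_{J\setminus\{v\}}$.
The weights $\gamma$ and $\nu$ agree from position $v$ on.
For $v_t\leq n$, set
\[
 G_t=H(\Psi(p,S);\gamma-\e_{v_t}).
\]
The function to be expanded is $G_0$.

Suppose that $u=v_t\leq n$ and $v_0,\ldots,v_{t-1}\notin S$.
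Removing the root $(u,u+r)$, when it is present, gives
\begin{equation}\label{eq:chain}
 G_t=G'_t+\begin{cases}qG_{t+1}&\text{if }u\notin S\text{ and }u+r\leq n,\\0&\text{otherwise,}\end{cases}
 \qquad G'_t=H(\Psi(p,S\cup\{u\});\gamma-\e_u).
\end{equation}
We determine $G'_t$.
In both uses of Lemma~\ref{lem:mirror} below, the weight agrees with $\nu$ in positions $v,\ldots,u-1$.
The equalities required in (2) therefore follow from the definition of $S$.

If $u<n$ and $\nu_u=\nu_{u+1}$, then $u+1\notin S$.
Rows $u$ and $u+1$ of $\Psi(p,S\cup\{u\})$ are equal, so $G'_t=0$ by Lemma~\ref{lem:mirror}.

Otherwise $\nu^*=\nu-\e_u$ is weakly decreasing after position $p$.
We claim that
\begin{equation}\label{eq:landing}
 G'_t=H\bigl(\Psi(p,S_p(\nu^*));\nu^*-\e_{J\setminus\{v\}}\bigr).
\end{equation}
The weights on the two sides are equal.
The sets of roots are equal too, unless $\nu_u=\nu_{u+1}+1$ and $u+1+r\leq n$.
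In that case, $\Psi^*=\Psi(p,S_p(\nu^*))$ has the single additional root $\beta=(u+1,u+1+r)$.
By \eqref{eq:remove}, the two sides differ by $qH(\Psi^*;\gamma-\e_u+\beta)$.
Rows $u$ and $u+1$ of $\Psi^*$ are equal, and entry $u+1$ of $\gamma-\e_u+\beta$ exceeds entry $u$ by one.
This term vanishes by Lemma~\ref{lem:mirror}, which proves \eqref{eq:landing}.

Iterating \eqref{eq:chain} writes $G_0$ as a sum of terms $q^tG'_t$.
Each has excess $\hgt(\gamma-\e_{v_t})-rt=\hgt(\nu-\e_J)$.
The induction hypothesis applies to \eqref{eq:landing} and completes the proof.
\end{proof}

\subsection{Straightening from the first index}\label{subsec:first}

\begin{prop}\label{prop:ordH}
For every partition $\mu$, the function $H_\mu$ is a $\Z$-linear combination of terms $q^aQ'_\nu$ with $ra\geq\hgt(\nu-\mu)$.
\end{prop}
\begin{proof}
Let $\gamma\in\Z^n$ be weakly decreasing and $1\leq p<n$.
We show that $H^{[p-1]}(\gamma)$ is a $\Z$-linear combination of terms $q^aH^{[p]}(\eta)$ of excess at most $\hgt(\gamma)$, with $\eta$ weakly decreasing.
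Applying this for $p=1,\ldots,n-1$ and discarding the terms with $\eta_n<0$ proves the proposition.

We first note that
\[
 H^{[p-1]}(\gamma)=H\bigl(\Psi(p-1,\{p\}\cup S_p(\gamma));\gamma\bigr).
\]
The two sets of roots can differ only if $\gamma_p=\gamma_{p+1}$, and then only by $\beta=(p+1,p+1+r)$.
In that case, the larger set is stable at $p$, and its Catalan function at $\gamma+\beta$ vanishes by \eqref{eq:stable}.
The identity then follows from \eqref{eq:remove}.

We now fill row $p$ and obtain
\begin{equation}\label{eq:fill}
 H^{[p-1]}(\gamma)=\sum_{J\subseteq\{p+1,\ldots,\min(p+r,n)\}}(-q)^{|J|}
 H\bigl(\Psi(p,S_p(\gamma));\gamma+|J|\e_p-\e_J\bigr).
\end{equation}
A term with $|J|=m$ has $m\leq r$ and excess
\[
 \hgt(\gamma)-\sum_{j\in J}(p+r-j)\leq\hgt(\gamma)-\binom m2 .
\]
Lemma~\ref{lem:lower}, applied to $\nu=\gamma+m\e_p$, expands it into terms $\pm q^aH^{[p]}(\eta)$ of the same excess.
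These weights begin with $\gamma_1,\ldots,\gamma_{p-1},\gamma_p+m$, and their remaining entries are weakly decreasing and at most $\gamma_p$.
Lemma~\ref{lem:head}, with $i=p$ and $c=\gamma_p$, makes the first $p$ entries weakly decreasing and at least $\gamma_p$.
It leaves the other entries unchanged and raises the excess by at most $\binom m2$.
\end{proof}

The same recursion gives a strict bound for the ideal $\Delta^{\geq r}$.

\begin{prop}\label{prop:band}
For every partition $\mu$, the difference $H(\Delta^{\geq r};\mu)-Q'_\mu$ is a $\Z$-linear combination of terms $q^aQ'_\nu$ with $ra>\hgt(\nu-\mu)$.
\end{prop}
\begin{proof}
We have $\Psi(0,\emptyset)=\Delta^{\geq r}$.
We repeat the preceding argument with every set $S_p(\cdot)$ replaced by $\emptyset$.
Filling row $p$ of $\Psi(p-1,\emptyset)$ gives \eqref{eq:fill}, where now all $j\in J$ satisfy $j<p+r$.

For such $J$, Lemma~\ref{lem:lower} holds for $\Psi(p,\emptyset)$.
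Indeed, we stop at the first $u=v_t$ with $u=n$ or $\nu_u>\nu_{u+1}$, and apply the induction hypothesis to $\nu-\e_u$.
At each earlier position, $G'_t=0$ by Lemma~\ref{lem:mirror} with $S=\emptyset$.
Thus \eqref{eq:chain} gives $G_t=qG_{t+1}$ or $G_t=0$ there.

A term of \eqref{eq:fill} with $|J|=m$ now has excess at most $\hgt(\gamma)-\binom{m+1}2$.
After Lemma~\ref{lem:head}, its excess is at most $\hgt(\gamma)-m$.
So the excess drops strictly unless $J=\emptyset$ at every step, and that choice gives $Q'_\mu$.
\end{proof}

\subsection{Comparison of the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $k=2$ is~\cite[Theorem~B]{APS}, so let $r=k-1\geq2$.
For partitions $\lambda,\mu$ of the same size, put
\[
 f=\langle N_\lambda,H_\mu\rangle-\delta_{\lambda\mu}\in\Z[q].
\]
Expand both factors in the Schur basis.
Since height is additive, Propositions~\ref{prop:degN} and~\ref{prop:degH} give
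\[
 r\deg f<\hgt(\lambda-\mu).
\]
Now expand $H_\mu$ in the basis $Q'_\nu$.
Propositions~\ref{prop:ordN} and~\ref{prop:ordH} give
\[
 r\ord f\geq\hgt(\lambda-\mu).
\]
Therefore $f=0$, and the functions $H_\mu$ form the basis dual to $N_\lambda$.
\end{proof}

\begin{exmp}\label{ex:five}
Let $n=5$, $k=3$, and $\mu=(1^5)$.
Then $\Psi_3(\mu)=\{(1,4),(1,5),(2,4),(2,5),(3,5)\}$ and
\[
 H_\mu=s_{11111}+qs_{2111}+q^2s_{221}
 =Q'_{11111}-(q^2+q^3+q^4)Q'_{2111}+(q^4+q^5)Q'_{221}+\cdots .
\]
For $\nu=2111$ and $\nu=221$, the numbers $\hgt(\nu-\mu)/r$ are $2$ and $3$.
The Schur coefficients lie strictly below these exponents, and the Hall-Littlewood coefficients lie at or above them.
From \eqref{eq:N}, we find $N_{2111}=s_{2111}-qs_{11111}$ and $N_{221}=s_{221}-q^2s_{11111}$.
Both are orthogonal to $H_\mu$.
\end{exmp}

\section{Katabolizable tableaux and rectangular symmetry}\label{sec:tableaux}

For an upper root ideal $\Psi$ and partitions $\lambda,\mu$, the polynomial $K^\Psi_{\lambda,\mu}(q)$ is the charge generating function of the set $\mathcal T_\Psi(\lambda,\mu)$ of $\Psi$-katabolizable tableaux of shape $\lambda$ and content $\mu$~\cite[Theorem~2.18]{BMP}.
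For $\lambda\subseteq(c^n)$, put $\lambda^\perp=(c-\lambda_n,\ldots,c-\lambda_1)$.
Put also $\Psi^\dagger=\{(n+1-j,n+1-i):(i,j)\in\Psi\}$.
Choi gives a charge-preserving bijection from $\mathcal T_\Psi(\lambda,\mu)$ to $\mathcal T_{\Psi^\dagger}(\lambda^\perp,\mu^\perp)$~\cite[Theorem~1.1]{Choi}.

\begin{cor}
For $2\leq k\leq n$, we have
\[
 a^{(k)}_{\lambda,\mu}(q)=\sum_{T\in\mathcal T_\Psi(\lambda,\mu)}q^{\charge(T)}
\]
both for $\Psi=\Psi_k(\mu)$ and for $\Psi=\Delta^{\geq k}\cup\{(j-k+1,j):k\leq j<n,\ \mu_j=\mu_{j+1}\}$.
\end{cor}
\begin{proof}
The first formula follows from Theorem~\ref{thm:main}.
It shows that $a^{(k)}_{\lambda,\mu}=0$ unless $\lambda$ dominates $\mu$.

For the second, choose $c\geq|\lambda|$.
The map $f(x)\mapsto(x_1\cdots x_n)^cf(x^{-1})$ sends $s_\lambda$ to $s_{\lambda^\perp}$.
It also sends $N_\mu$ to $N_{\mu^\perp}$, because $(\Delta^{\geq k})^\dagger=\Delta^{\geq k}$.
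Hence $a^{(k)}_{\lambda,\mu}=a^{(k)}_{\lambda^\perp,\mu^\perp}$.
The second ideal is $\Psi_k(\mu^\perp)^\dagger$, so Choi's bijection gives the second formula.
\end{proof}

For distinct parts, katabolism can be replaced by a local test.
Let $\mathfrak S_n$ act on tableaux by the Lascoux-Sch\"utzenberger action, and let $T^{\leq m}$ be the restriction of $T$ to the letters $1,\ldots,m$.
For $0\leq i\leq n-k$, choose $w_i\in\mathfrak S_n$ with $w_i(i+j)=j$ for $1\leq j\leq k$.
The \emph{window} $T_{[i]}=(w_i\cdot T)^{\leq k}$ does not depend on this choice.
A tableau is Yamanouchi if each row $j$ contains only the letter $j$.

\begin{cor}\label{cor:windows}
If $\mu_1>\cdots>\mu_n$, then $a^{(k)}_{\lambda,\mu}(q)$ is the charge generating function of the tableaux of shape $\lambda$ and content $\mu$ whose windows are all Yamanouchi.
\end{cor}
\begin{proof}
Here $\Psi_k(\mu)=\Delta^{\geq k}$.
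If $n=k$, this ideal is empty, and only the Yamanouchi tableau is katabolizable.

Let $n>k$, and let $w$ be the cycle with $w(1)=n$ and $w(j)=j-1$ for $j>1$.
By Choi's two-sided criterion~\cite[Proposition~5.9]{Choi}, a tableau $T$ of strictly decreasing content is $\Delta^{\geq k}$-katabolizable if and only if $T^{\leq n-1}$ and $(w\cdot T)^{\leq n-1}$ are $\Delta^{\geq k}$-katabolizable on $n-1$ letters.
The windows of the first tableau are $T_{[0]},\ldots,T_{[n-k-1]}$, and those of the second are $T_{[1]},\ldots,T_{[n-k]}$.
The result follows by induction on $n$.
\end{proof}

\begin{rmk}
The window test is not sufficient for repeated parts.
In Example~\ref{ex:five}, the tableau with rows $145$, $2$, $3$ passes it, although $s_{311}$ does not occur in $H_\mu$.
Arias, Plaza, and Sagurie also ask for a crystal structure whose heads are the $\Psi_k(\mu)$-katabolizable tableaux.
We do not settle that question.
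\end{rmk}

\section{Affine Demazure characters}\label{sec:demazure}

Let $\widehat{\mathfrak g}$ be the affine Lie algebra of $\mathfrak g=\mathfrak{sl}_\ell$, with null root $\delta$ and basic weight $\Lambda_0$.
For a partition $\lambda\subseteq(n^\ell)$, let $\bar\lambda$ be the corresponding weight of $\mathfrak g$.
We define $M(r,\lambda)$ to be the Demazure module generated by an extremal vector of weight $w_0\bar\lambda+r\Lambda_0$.
Every $\mathfrak g$-stable Demazure module of positive level has this form for some $n$, up to a shift of grading.

In its character, we put $q=e^\delta$ and omit $e^{r\Lambda_0}$.
We write the result as $s_\lambda$ plus a $\Z[q]$-linear combination of the $s_\nu(y_1,\ldots,y_\ell)$, where $\nu$ is strictly below $\lambda$ in dominance order.
At level one~\cite{San,CL},
\begin{equation}\label{eq:levelone}
 W_\lambda:=\ch M(1,\lambda)=\sum_\nu K^{\Delta^+}_{\nu',\lambda'}(q)s_\nu .
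\end{equation}
The normalized invariant form satisfies $\|\bar\nu+r\Lambda_0+a\delta\|^2=\|\bar\nu\|^2+2ra$.
We put
\[
 h(\lambda,\nu)=\tfrac12\bigl(\|\bar\lambda\|^2-\|\bar\nu\|^2\bigr)=\hgt(\nu'-\lambda').
\]

\begin{lem}\label{lem:dem}
Let $r\geq2$.
\begin{enumerate}
\item If $q^as_\nu$ occurs in $\ch M(r,\lambda)$, then $ra\leq h(\lambda,\nu)$.
\item The difference $\ch M(r,\lambda)-W_\lambda$ is a $\Z$-linear combination of terms $q^aW_\nu$ with $ra>h(\lambda,\nu)$.
\end{enumerate}
\end{lem}
\begin{proof}
In an integrable highest-weight module, no weight has larger norm than the extremal weights~\cite[Proposition~11.4]{Kac}.
This proves (1).

For (2), write $w_0\bar\lambda+\Lambda_0=w\Lambda$ with $\Lambda$ dominant, and put $\Lambda'=(r-1)\Lambda_0$.
By~\cite{Lit}, the crystal $B$ of $M(1,\lambda)$ consists of the Lakshmibai-Seshadri paths
\[
 \pi=(\tau_1>\cdots>\tau_s;\ 0=t_0<\cdots<t_s=1)
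\]
of shape $\Lambda$ with $\tau_1\leq w$.
Such a path has direction $\tau_j\Lambda$ on $[t_{j-1},t_j]$.
Call $\pi$ \emph{admissible} if $\Lambda'+\pi(t)$ is dominant for all $t$.

We use the decomposition theorem of Joseph~\cite{Jos} and Lakshmibai, Littelmann, and Magyar~\cite{LLM}.
It states that the concatenations of the straight path to $\Lambda'$ with the elements of $B$ form a disjoint union of Demazure crystals.
There is one such crystal, of highest weight $\Lambda'+\pi(1)$, for each admissible $\pi\in B$.
The union is stable under the crystal operators of $\mathfrak g$, and hence so is each piece.
Therefore
\begin{equation}\label{eq:flag}
 W_\lambda=\sum_{\pi\text{ admissible}}q^{a(\pi)}\ch M(r,\nu(\pi)),\qquad
 \|\Lambda'+\pi(1)\|^2=\|\overline{\nu(\pi)}\|^2+2ra(\pi).
\end{equation}

We claim that $\|\Lambda'+\pi(1)\|^2\geq\|\bar\lambda\|^2$, with equality for at most one admissible $\pi$.
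Put $\tau_0=w$, $p_j=\Lambda'+\pi(t_j)$, and $\xi_j=p_j+(1-t_j)\tau_j\Lambda$.
Then $\|\xi_0\|^2=\|\bar\lambda\|^2$ and $\xi_s=\Lambda'+\pi(1)$.
For $0\leq j<s$, we have $\xi_{j+1}=p_j+(1-t_j)\tau_{j+1}\Lambda$, so
\[
 \|\xi_{j+1}\|^2-\|\xi_j\|^2=2(1-t_j)\,(p_j,\ \tau_{j+1}\Lambda-\tau_j\Lambda).
\]
Since $\tau_{j+1}\leq\tau_j$, the weight $\tau_{j+1}\Lambda$ is reached from $\tau_j\Lambda$ by reflections, each of which adds a positive multiple of a positive real root.
As $p_j$ is dominant, the difference of norms is nonnegative.
If it is zero, all these reflections fix $p_j$.
If it is zero for every $j$, induction on $j$ shows that $\Lambda'+\pi(t)$ is conjugate to $\Lambda'+tw\Lambda$ under the affine Weyl group for all $t$.
An orbit has at most one dominant element, so this determines $\pi$ and proves the claim.

The term with $\nu(\pi)=\lambda$ and $a(\pi)=0$ occurs in \eqref{eq:flag} and attains equality.
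Every other term thus has $\nu(\pi)$ strictly below $\lambda$ and $ra(\pi)>h(\lambda,\nu(\pi))$.
Inverting this unitriangular expansion gives (2), since $h(\lambda,\nu)+h(\nu,\eta)=h(\lambda,\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:demazure}]
By \eqref{eq:levelone}, we may assume that $r\geq2$.
The linear map $s_\kappa\mapsto s_{\kappa'}(y_1,\ldots,y_\ell)$ sends $Q'_\kappa$ to $W_{\kappa'}$ if $\kappa_1\leq\ell$, and to zero otherwise.
Let $f$ be the difference between the image of $H(\Delta^{\geq r};\lambda')$ and $\ch M(r,\lambda)$.

By Proposition~\ref{prop:degH} and Lemma~\ref{lem:dem}(1), the coefficient of $s_\nu$ in $f$ has degree at most $h(\lambda,\nu)/r$.
By Proposition~\ref{prop:band} and Lemma~\ref{lem:dem}(2), the coefficient of $W_\nu$ in $f$ has order greater than $h(\lambda,\nu)/r$.
If $f\neq0$, choose $\nu$ maximal in dominance order such that $W_\nu$ occurs in $f$.
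The two coefficients for this $\nu$ are then equal and nonzero, which contradicts the two bounds.
Hence $f=0$.
\end{proof}

\section*{AI declaration}
This paper was written by Claude (Anthropic).
No computer calculations were used in the proofs or examples.

\begin{thebibliography}{99}
\small

\bibitem{APS}
D.~Arias, D.~Plaza, and Y.~Sagurie.
Dual pre-canonical bases and Catalan symmetric functions.
arXiv:2612.10005, 2026.

\bibitem{BCSW}
R.~Biswal, V.~Chari, P.~Shereen, and J.~Wand.
Macdonald polynomials and level two Demazure modules for affine $\mathfrak{sl}_{n+1}$.
\emph{J. Algebra}, 575:159--191, 2021.

\bibitem{BMP}
J.~Blasiak, J.~Morse, and A.~Pun.
Demazure crystals and the Schur positivity of Catalan functions.
\emph{Invent. Math.}, 236(2):483--547, 2024.

\bibitem{BMPS}
J.~Blasiak, J.~Morse, A.~Pun, and D.~Summers.
Catalan functions and $k$-Schur positivity.
\emph{J. Amer. Math. Soc.}, 32(4):921--963, 2019.

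\bibitem{CL}
V.~Chari and S.~Loktev.
Weyl, Demazure and fusion modules for the current algebra of $\mathfrak{sl}_{r+1}$.
\emph{Adv. Math.}, 207(2):928--960, 2006.

\bibitem{Choi}
H.~Choi.
Rectangular symmetry for Catalan functions.
arXiv:2610.21535, 2026.

\bibitem{Jos}
A.~Joseph.
A decomposition theorem for Demazure crystals.
\emph{J. Algebra}, 265(2):562--578, 2003.

\bibitem{Kac}
V.~G. Kac.
\emph{Infinite-dimensional Lie algebras}.
Cambridge University Press, third edition, 1990.

\bibitem{LLM}
V.~Lakshmibai, P.~Littelmann, and P.~Magyar.
Standard monomial theory for Bott-Samelson varieties.
\emph{Compositio Math.}, 130(3):293--318, 2002.

\bibitem{LPP}
N.~Libedinsky, L.~Patimo, and D.~Plaza.
Pre-canonical bases on affine Hecke algebras.
\emph{Adv. Math.}, 399:108255, 2022.

\bibitem{Lit}
P.~Littelmann.
A Littlewood-Richardson rule for symmetrizable Kac-Moody algebras.
\emph{Invent. Math.}, 116:329--346, 1994.

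\bibitem{PS}
D.~Plaza and Y.~Sagurie.
Positivity of pre-canonical bases for spherical Hecke algebras.
arXiv:2608.07703, 2026.

\bibitem{San}
Y.~B. Sanderson.
On the connection between Macdonald polynomials and Demazure characters.
\emph{J. Algebraic Combin.}, 11(3):269--275, 2000.

\bibitem{Shi}
M.~Shimozono.
Affine type A crystal structure on tensor products of rectangles, Demazure characters, and nilpotent varieties.
\emph{J. Algebraic Combin.}, 15(2):151--187, 2002.

\end{thebibliography}

\end{document}
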